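\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\Ped}{\operatorname{Ped}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\QT}{\operatorname{QT}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\title[Dense Maximal Ideals]{Dense Maximal Ideals in $C^*$-Algebras and Iterated Loss of Tracial Mass}
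\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05, 46L35; Secondary 16D25}
\keywords{Maximal ideal, semiprime ideal, Cuntz semigroup, extreme trace}

\begin{document}

\begin{abstract}
Liu and Ma answered a question of Ozawa by constructing a simple AF algebra with a dense maximal algebraic ideal, and they excluded such ideals when a certain face of quasitraces is closed. We show that the deciding property is a different one: extreme tracial states must be able to lose a controlled fraction of their mass, in weak$^*$ limits, arbitrarily many times in succession. This is necessary in every $\sigma$-unital $C^*$-algebra with a weak form of comparison. If the limits are again extremal, it is sufficient in every separable $C^*$-algebra. In particular, we determine exactly which simple, separable, exact, $\mathcal Z$-stable $C^*$-algebras with closed extreme tracial boundary have a maximal ideal. Both main theorems of Liu and Ma are special cases of our results. We also find dense maximal ideals in the augmentation ideal of $C^*(\mathbb F_2)$ and in a continuous-trace algebra.
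\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper an \emph{ideal} is a complex-linear two-sided ideal, not assumed to be closed, and maximal ideals are required to be nonzero. A maximal ideal of a $C^*$-algebra is either closed or dense. Gardella, Kitamura and Thiel showed that it is always prime, and that semiprime ideals are exactly the ideals closed under roots of positive elements \cite{GKT}. Ozawa asked whether the dense case can occur; see \cite[Remark~5.15]{GKT}.

Liu and Ma \cite{LM} proved two theorems about this question. For the first, $A$ has an approximate identity of projections $(p_n)$ whose differences satisfy a comparison property relative to a compact convex set $T$ of quasitraces. They show that $A$ has no dense maximal ideal if the face
\[
 F=\{\tau\in T:\ \textstyle\sup_n\tau(p_n)<\infty\}
\]
is closed. Their second theorem gives a simple AF algebra for which $F$ is not closed and a dense maximal ideal exists. To our knowledge these are the strongest earlier results. They leave the following question open, even for simple AF algebras whose trace simplex is a Bauer simplex.

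\begin{question}\label{q:main}
Which $C^*$-algebras have a dense maximal ideal?
\end{question}

Our answer is in terms of bounded traces. On a nonunital algebra, a weak$^*$ limit of tracial states may have norm less than one. Fix $\delta\in(0,\frac12]$. Start with the extreme tracial states, keep those limits whose norm lies in $[\delta,\frac12]$, normalize them, and repeat. We say that $A$ has \emph{iterated mass loss} if, for some $\delta$, no finite stage of this process is empty. We say that $A$ has \emph{extremal iterated mass loss} if this remains true when only extreme states are kept at each stage. Definition~\ref{def:loss} gives the details; the first notion is formulated with quasitraces.

The first theorem assumes \emph{coarse comparison} (Definition~\ref{def:coarse}). This property follows from $\mathcal Z$-stability, from finite nuclear dimension, and from the comparison hypothesis of \cite{LM}. Neither projections nor simplicity are needed.

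\medskip
\noindent\textbf{Main theorem A} (Theorem~\ref{thm:necessary}).
\emph{A $\sigma$-unital $C^*$-algebra with coarse comparison that has a dense maximal ideal has iterated mass loss.}
\medskip

The nonexistence theorem of \cite{LM} is recovered in Corollary~\ref{cor:LM}. Here is another consequence.

\begin{corollary}[Corollary~\ref{cor:closed}]
If $A$ is $\sigma$-unital and stable, and is $\mathcal Z$-stable or has finite nuclear dimension, then every maximal ideal of $A$ is closed.
\end{corollary}

The second theorem needs no comparison hypothesis.

\medskip
\noindent\textbf{Main theorem B} (Theorem~\ref{thm:sufficient}).
\emph{Every separable $C^*$-algebra with extremal iterated mass loss has a dense maximal ideal.}
\medskip

This covers the example of \cite{LM}, and shows that Ozawa's question also has a negative answer in familiar algebras.

\begin{corollary}[Corollary~\ref{cor:examples}]
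The augmentation ideal of the full group $C^*$-algebra $C^*(\mathbb F_2)$ has a dense maximal ideal. So does a separable continuous-trace algebra whose irreducible representations are all finite dimensional.
\end{corollary}

The two theorems meet when limits of extreme traces are extremal.

\medskip
\noindent\textbf{Main theorem C} (Theorem~\ref{thm:iff}).
\emph{Let $A$ be separable and exact, with coarse comparison. Suppose that every nonzero weak$^*$ limit of extreme tracial states is a multiple of an extreme tracial state. Then $A$ has a dense maximal ideal if and only if it has iterated mass loss.}
\medskip

For simple algebras with closed extreme tracial boundary, Corollary~\ref{cor:simple} restates this in terms of the scale function, which answers Question~\ref{q:main} for that class. It turns out that closedness of $F$ is not the dividing line. Example~\ref{ex:AF} gives a simple AF algebra with no maximal ideal in which $F$ is dense and not closed. We also determine the effect of stable isomorphism.

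\begin{corollary}[Corollary~\ref{cor:CB}]
Let $D$ be unital, simple, separable, exact and $\mathcal Z$-stable, and suppose that $X=\partial_eT(D)$ is nonempty and compact. Some hereditary subalgebra of $D\otimes\K$ has a maximal ideal if and only if all finite Cantor--Bendixson derivatives of $X$ are nonempty.
\end{corollary}

Three ideas come from \cite{LM}: measuring elements by their spectral cut-downs, testing maximality against slowly decaying elements, and obtaining a maximal ideal by Zorn's lemma from a decomposition $A=I+\Id(h)$. The trees in Section~\ref{sec:existence} are modelled on the jump sequences of their example. Our main new tool is Theorem~\ref{thm:factor}, which decides membership in semiprime ideals of an arbitrary $C^*$-algebra. It replaces the projection packing of \cite[Theorem~4.6 and Lemma~7.2]{LM} by a sequence of Halmos dilations.

\subsection*{Outline of the paper}
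Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:profiles} proves the membership theorem. Main theorem A is proved in Section~\ref{sec:loss}. Its comparison hypothesis is verified in Section~\ref{sec:coarse}, and its first applications are in Section~\ref{sec:without}. Main theorem B is proved in Section~\ref{sec:existence}. Section~\ref{sec:iff} contains Main theorem C and the simple case.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$, and $A^\sim$ for the unitization of $A$. For $m\in\N$, let $f_m\colon[0,\infty)\to[0,1]$ be $0$ on $[0,2^{-m-1}]$, $1$ on $[2^{-m},\infty)$, and linear in between. Thus $f_{m+1}f_m=f_m$.

\subsection{Cuntz comparison and quasitraces}
We write $\precsim$ for Cuntz subequivalence, $[a]$ for classes in the Cuntz semigroup $\Cu(A)$, and $\ll$ for compact containment. If $a\precsim b$ in $A_+$ and $\varepsilon>0$, then $(a-\varepsilon)_+=r^*br$ for some $r\in A$ \cite[Lemma~2.2]{KR}.

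Let $\QT_2(A)$ be the cone of lower semicontinuous $[0,\infty]$-valued $2$-quasitraces. The map $\tau\mapsto d_\tau$ identifies it with the cone of functionals on $\Cu(A)$. By \cite[Theorems~4.4 and~4.8]{ERS}, it is a compact Hausdorff space in which $\tau_i\to\tau$ if and only if
\begin{equation}\label{eq:topology}
 \limsup_i d_{\tau_i}(x')\leq d_\tau(x)\leq\liminf_i d_{\tau_i}(x)
 \qquad\text{whenever }x'\ll x.
\end{equation}

Let $h\in A$ be strictly positive. The norm of $\tau$ is
\[
 \|\tau\|=\sup\{\tau(a):a\in A_+,\ \|a\|\leq1\}=d_\tau(h)=\sup_m\tau(f_m(h)).
\]
The set $Q(A)=\{\tau:\|\tau\|\leq1\}$ is compact and convex. Since $\tau(a)=\int_0^\infty d_\tau((a-t)_+)\,dt$, its topology is that of pointwise convergence on $A_+$. Put $Q_1(A)=\{\tau:\|\tau\|=1\}$. The norm is affine, so the extreme points of $Q(A)$ are $0$ and the points of $\partial_eQ_1(A)$.

We write $T(A)$ for the set of tracial states. If $A$ is exact, then $Q_1(A)=T(A)$; see \cite{Haagerup} and \cite[Remark~2.29(i)]{BK}.

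\subsection{Algebraic ideals}
Let $\Id(a)=\operatorname{span}\{uav:u,v\in A^\sim\}$. Every dense ideal contains the Pedersen ideal $\Ped(A)$, and $(a-t)_+\in\Ped(A)$ for $a\in A_+$ and $t>0$ \cite[Section~5.6]{Pedersen}.

\begin{proposition}[{\cite[Theorem~A, Corollary~B, Proposition~5.16]{GKT}}]\label{prop:GKT}
An ideal is semiprime if and only if it is closed under square roots (equivalently, all roots) of positive elements. Semiprime ideals are spanned by their positive elements. Maximal ideals are semiprime.
\end{proposition}

In particular, a semiprime ideal containing $x$ contains $|x|=(x^*x)^{1/2}$.

\section{Cuntz profiles and membership in semiprime ideals}\label{sec:profiles}

\begin{definition}
The \emph{profile} of $x\in A$ is the increasing sequence
\[
 [x]_m=[(|x|-2^{-m})_+]\in\Cu(A)\qquad(m\in\N).
\]
\end{definition}

We have $[x]_m\ll[x]_{m+1}$ and $\sup_m[x]_m=[|x|]$. The next lemma is essentially \cite[Lemma~3.2]{LM}.

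\begin{lemma}\label{lem:rules}
Let $x,y\in A$, $u,v\in A^\sim$ and $a,b\in A_+$. Then:
\begin{enumerate}
\item $[x+y]_m\leq[x]_{m+1}+[y]_{m+1}$;
\item $[uxv]_m\leq[x]_{m+k}$ if $\|u\|\|v\|\leq2^k$;
\item $[a]_m\leq[b]_m$ if $a\leq b$;
\item $[a^{1/k}]_m=[a]_{km}$ for $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\|x-x'\|\leq t<s$, and put $z=(|x|-s)_+$. In a faithful representation, $\|x'\xi\|\geq(s-t)\|\xi\|$ for $\xi$ in the range of $z$. Hence $z|x'|^2z\geq(s-t)^2z^2$, and letting $s\downarrow t$ gives $(|x|-t)_+\precsim|x'|$.

For $t>0$ put $x_t=xg(|x|)$, where $g(s)=(s-t)_+/s$. Then $|x_t|=(|x|-t)_+$ and $\|x-x_t\|\leq t$. Approximate $x+y$ by $x_t+y_t$ and $uxv$ by $ux_tv$. Since $|x_t+y_t|\precsim|x_t|\oplus|y_t|$ and $|ux_tv|\precsim|x_t|$, we obtain (i) and (ii).

For (iii), the element $z=(a-t)_+$ satisfies $z(b-t)_+z\geq z(a-t)z=z^3$. Part (iv) is functional calculus.
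\end{proof}

\begin{lemma}\label{lem:reparam}
Let $h\in A$ be strictly positive.
\begin{enumerate}
\item For $a\in A$ there is $G\colon\N\to\N$ with $[a]_m\leq[h]_{G(m)}$ for all $m$.
\item For $G\colon\N\to\N$ there is a homeomorphism $f$ of $[0,\infty)$ with $[f(h)]_m\geq[h]_{G(m)}$ for all $m$.
\item For $k\in\N$ there is $p\in\Ped(A)_+$ with $[p]_0\geq[h]_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $[a]_m\ll[h]=\sup_k[h]_k$. For (ii), enlarge $G$ to be strictly increasing and take $f(2^{-G(m)})=2^{-m}$. For (iii), take $p=2^{k+1}(h-2^{-k-1})_+$.
\end{proof}

Cuntz subequivalence gives a separate factorization of each cut-down of an element. The following theorem assembles these into one exact factorization, at the cost of doubling the matrix size.

\begin{theorem}\label{thm:factor}
Let $A$ be any $C^*$-algebra, and let $a,b_1,\dots,b_n\in A_+$ satisfy
\[
 [a]_m\leq\sum_{j=1}^n[b_j]_{n(m+1)}\qquad(m\in\N).
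\]
Then there are $x_j,y_j\in A$ with
\[
 a=\sum_{j=1}^n\bigl(x_j^*b_j^{1/(2n)}x_j+y_j^*b_j^{1/(2n)}y_j\bigr).
\]
In particular, $a$ belongs to every semiprime ideal containing $b_1,\dots,b_n$.
\end{theorem}

\begin{proof}
Work in $B=M_n(A)$, with $a$ in the upper left corner. Put
\[
 c=\operatorname{diag}\bigl(b_1^{1/(4n)},\dots,b_n^{1/(4n)}\bigr),\quad
 s_m=2^{-(m+3)/4},\quad c_m=(c-s_m)_+,\quad a_m=f_m(a).
\]
The right ideals $R_m=\overline{c_mB}$ and the hereditary subalgebras $B_m=\overline{c_mBc_m}$ increase with $m$. By hypothesis,
\[
 [a_{m+1}]=[a]_{m+2}\leq\sum_j[b_j]_{n(m+3)}=[c_m].
\]
Choose $r_m\in B$ with $r_m^*c_mr_m=(2a_{m+1}-1)_+$, and put $v_m=c_m^{1/2}r_ma_m^{1/2}$. Then $v_m\in R_m$ and $v_m^*v_m=a_m$.

We now make the $v_m$ compatible with one another. The contraction $p_m=v_mv_{m+1}^*$ lies in $B_{m+1}$. Its Halmos dilation \cite{Halmos}
\[
 U_m=\begin{pmatrix}p_m&(1-p_mp_m^*)^{1/2}\\(1-p_m^*p_m)^{1/2}&-p_m^*\end{pmatrix}
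\]
is a unitary in $M_2(B_{m+1}+\mathbb C1)$. Suppose that $\xi\in B$ satisfies $a_m\xi=\xi$. Then $a_{m+1}\xi=\xi$, so $p_mv_{m+1}\xi=v_m\xi$ and
\[
 (v_{m+1}\xi)^*(1-p_m^*p_m)(v_{m+1}\xi)=\xi^*a_{m+1}\xi-\xi^*a_m\xi=0.
\]
Thus $U_m$ carries the column $(v_{m+1}\xi,0)^{\mathsf T}$ to $(v_m\xi,0)^{\mathsf T}$. Define
\[
 w_m=U_0U_1\cdots U_{m-1}(v_m,0)^{\mathsf T}.
\]
Both entries of $w_m$ lie in $R_m$, and $w_m^*w_m=a_m$. Moreover,
\begin{equation}\label{eq:compatible}
 w_l\xi=w_m\xi\qquad\text{if }l\geq m\text{ and }a_m\xi=\xi.
\end{equation}

Put $a_{-1}=0$ and $\xi_m=(a_m-a_{m-1})a^{1/2}$. Then $a_{m+1}\xi_m=\xi_m$, and $\|\xi_m\|\leq2^{(1-m)/2}$ for $m\geq1$. Hence the series $x=\sum_{m\geq0}w_{m+1}\xi_m$ converges. By \eqref{eq:compatible}, its $l$th partial sum is $w_{l+1}a_la^{1/2}$. Therefore $x^*x=\lim_la_l^2a=a$.

Let $g_m=\max\{c,s_{m+1}\}^{-1}\in B^\sim$. Then $cg_m$ acts as the identity on $R_{m+1}$, and $\|g_m\|\leq2^{(m+4)/4}$. So
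\[
 x'=\sum_{m\geq0}(g_m\oplus g_m)w_{m+1}\xi_m
\]
converges and $x=(c\oplus c)x'$. The upper left entry of $a=x'^*(c^2\oplus c^2)x'$ is the required identity. The last assertion follows from Proposition~\ref{prop:GKT}.
\end{proof}

\begin{corollary}
Let $a,b\in A_+$. Then $a$ lies in the smallest semiprime ideal containing $b$ if and only if there is $n\geq1$ with $[a]_m\leq n[b]_{n(m+1)}$ for all $m$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:factor}. By Lemma~\ref{lem:rules}, the elements of $A$ satisfying such an inequality form an ideal closed under square roots. This ideal is semiprime and contains $b$.
\end{proof}

\section{The mass-loss criterion}\label{sec:loss}

In this section $A$ is nonzero and $\sigma$-unital.

\begin{definition}\label{def:coarse}
We say that $A$ has \emph{coarse comparison} if there are a strictly positive $h_0\in A$ and an integer $L\geq1$ such that, for all $t>0$ and $c\in M_\infty(A)_+$,
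\[
 d_\tau((h_0-t)_+)\leq d_\tau(c)\quad(\tau\in\QT_2(A))
 \quad\Longrightarrow\quad
 [(h_0-t)_+]\leq L\bigl([c]+[h_0]_L\bigr).
\]
\end{definition}

\begin{definition}\label{def:loss}
For $\delta\in(0,\frac12]$ and $Y\subseteq Q_1(A)$, put
\[
 D_\delta Y=\{\sigma\in Q_1(A):r\sigma\in\overline Y\text{ for some }r\in[\delta,\tfrac12]\},
\]
where the closure is taken in $Q(A)$. Define
\begin{align*}
 \Lambda^0_\delta&=\partial_eQ_1(A),&\Lambda^{k+1}_\delta&=D_\delta\Lambda^k_\delta,\\
 E^0_\delta&=\partial_eT(A),&E^{k+1}_\delta&=\partial_eT(A)\cap D_\delta E^k_\delta.
\end{align*}
The algebra $A$ has \emph{iterated mass loss} if there is $\delta$ such that $\Lambda_\delta^k\neq\varnothing$ for all $k$. It has \emph{extremal iterated mass loss} if there is $\delta$ such that $E_\delta^k\neq\varnothing$ for all $k$.
\end{definition}

Until the end of the section, assume that $A$ has coarse comparison and that $M$ is a dense maximal ideal of $A$.

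\begin{lemma}\label{lem:h}
There is a strictly positive $h\notin M$ with the following property. For every $w\in M_+$ and every integer $C\geq1$, there are $\tau\in\QT_2(A)$ and $m\in\N$ with $d_\tau([h]_m)>C\,d_\tau([w]_m)$.
\end{lemma}

\begin{proof}
Choose $a\in A_+\setminus M$. By Lemma~\ref{lem:reparam}, there is a homeomorphism $f$ such that $h=f(h_0)$ satisfies $[a]_m\leq[h]_m$ for all $m$. Theorem~\ref{thm:factor} shows that $h\notin M$.

Suppose that $d_\tau([h]_m)\leq Cd_\tau([w]_m)$ for all $\tau$ and $m$. Choose $p\in\Ped(A)_+\subseteq M$ with $[p]_0\geq[h_0]_L$. Each $[h]_m$ is the class of a cut-down of $h_0$, so coarse comparison gives
\[
 [h]_m\leq L(C[w]_m+[p]_0)\leq L(C+1)[w+p]_m\qquad(m\in\N).
\]
By Theorem~\ref{thm:factor}, $h\in M$, a contradiction.
\end{proof}

Fix such an $h$. The point of the next lemma is that $n$ does not depend on $G$.

\begin{lemma}\label{lem:uniform}
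There is $n\geq1$ such that for every $G\colon\N\to\N$ some $z\in M_+$ satisfies
\begin{equation}\label{eq:slow}
 [h]_{G(m)}\leq[z]_m+n[h]_m\qquad(m\in\N).
\end{equation}
\end{lemma}

\begin{proof}
Call $n$ \emph{good} for $G$ if such a $z$ exists. It is enough to have \eqref{eq:slow} for all large $m$. Indeed, by Lemma~\ref{lem:reparam}(iii), finitely many exceptions can be removed by adding an element of $\Ped(A)_+$ to $z$.

We first show that each $G$ has a good $n$. We may assume that $G$ is increasing. Choose $b\in A_+$ with $[b]_m\geq[h]_{G(2m)}$ for all $m$. By maximality $A=M+\Id(h)$, so $b=z+\sum_{j=1}^nu_jhv_j$ with $z\in M$ and $u_j,v_j\in A^\sim$. Lemma~\ref{lem:rules} gives $k$ with $[b]_m\leq[z]_{m+k}+n[h]_{m+k}$ for all $m$. For $m\geq2k$ we obtain
\[
 [h]_{G(m)}\leq[b]_{m-k}\leq[z]_m+n[h]_m.
\]
Since $|z|\in M_+$, the number $n$ is good for $G$.

Now suppose that each $n\geq1$ fails to be good for some $G_n$. Let $G(m)=\max_{1\leq n\leq m+1}G_n(m)$, and let $n$ be good for $G$. Since $G_n(m)\leq G(m)$ for $m\geq n$, this $n$ is good for $G_n$, a contradiction.
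\end{proof}

Fix $n$ as in Lemma~\ref{lem:uniform}.

\begin{theorem}\label{thm:small}
For every $z\in M_+$ and $\varepsilon>0$ there is $\sigma\in\partial_eQ_1(A)$ with $d_\sigma(z)<\varepsilon$.
\end{theorem}

\begin{proof}
Let $0<\eta\leq\min\{1,\varepsilon/2\}$. Say that $\tau\in\QT_2(A)$ \emph{attains} the pair $(t,j)\in\N^2$ if
\[
 d_\tau([h]_t)=1,\qquad d_\tau([h]_j)\leq n+1,\qquad d_\tau([z]_j)\leq\eta.
\]
We claim that there is $t$ such that $(t,j)$ is attained for all $j>t$.

Otherwise, choose $G(t)>t$ such that no pair $(t,G(t))$ is attained. Let $z_G\in M_+$ satisfy \eqref{eq:slow} for this $G$. Put $w=z+z_G+p$, where $p\in\Ped(A)_+$ and $[p]_0\geq[h]_0$. Consider any $\tau$ and $m$ for which $r=d_\tau([w]_m)$ is finite. Set
\[
 t_0=0,\qquad t_{i+1}=G(t_i),\qquad v_i=d_\tau([h]_{t_i}),
\]
and choose $l$ with $t_l\leq m<t_{l+1}$. Then
\[
 v_0\leq r,\qquad v_{i+1}\leq r+nv_i\quad(0\leq i\leq l).
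\]
In particular $v_0,\dots,v_{l+1}$ are finite. If $l\geq1$, then $v_{l-1}\leq r/\eta$, since otherwise $\tau/v_{l-1}$ would attain $(t_{l-1},t_l)$. So $v_l\leq(n+1)r/\eta$, and this bound also holds when $l=0$. It follows that
\[
 d_\tau([h]_m)\leq v_{l+1}\leq(n+1)^2\eta^{-1}d_\tau([w]_m).
\]
The outer inequality is trivial when $r=\infty$. It therefore holds for all $\tau$ and $m$, contrary to Lemma~\ref{lem:h}. This proves the claim.

Let $\tau_j$ attain $(t,j)$, and let $\tau$ be a cluster point of $(\tau_j)$ in $\QT_2(A)$. By \eqref{eq:topology}, we have $d_\tau([h]_{t+1})\geq1$, and also $d_\tau([h]_i)\leq n+1$ and $d_\tau([z]_i)\leq\eta$ for every $i$. Thus $1\leq\|\tau\|\leq n+1$, and $\sigma_0=\tau/\|\tau\|$ satisfies $d_{\sigma_0}(z)\leq\eta$.

Choose a positive contraction $u\in A$ with $\sigma_0(u)>\frac12$. The function $\sigma\mapsto d_\sigma(z)-2\eta\sigma(u)$ on $Q(A)$ is affine and lower semicontinuous, and is negative at $\sigma_0$. By Bauer's minimum principle it is negative at an extreme point $\sigma$. Then $\sigma\neq0$, so $\sigma\in\partial_eQ_1(A)$, and $d_\sigma(z)<2\eta\leq\varepsilon$.
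\end{proof}

\begin{theorem}\label{thm:necessary}
Let $A$ be a $\sigma$-unital $C^*$-algebra with coarse comparison. If $A$ has a dense maximal ideal, then $A$ has iterated mass loss.
\end{theorem}

\begin{proof}
Keep $M$, $h$ and $n$ as above. Put $u_m=f_m(h)$ and $\theta_j=(2n+2)^{-j}$. For $\rho\in Q(A)$ we have
\[
 d_\rho([h]_m)\leq\rho(u_m)\leq d_\rho([h]_{m+1}).
\]
Define $W_0=\partial_eQ_1(A)$ and
\[
 W_{i+1}=\{\rho\in\overline{W_i}:\theta_{i+1}\leq\|\rho\|\leq(n+1)\theta_{i+1}\}.
\]
We show that every $W_k$ is nonempty. Given $G\colon\N\to\N$, say that $\rho$ has a \emph{$G$-plateau of level $j$ at $t$} if
\[
 \theta_j\leq\rho(u_t)\qquad\text{and}\qquad\rho(u_{G(t)})\leq(n+1)\theta_j.
\]
This is a closed condition on $\rho$, and it becomes stronger when $G$ is enlarged. Fix $k\geq1$. We prove the following statement by induction on $i=0,\dots,k$.

\smallskip
\noindent$(P_i)$ \emph{For every $G$ there are $\rho\in W_i$ and $t_k\leq\dots\leq t_{i+1}$ such that $\rho$ has a $G$-plateau of level $j$ at $t_j$ whenever $i<j\leq k$.}
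\smallskip

For $(P_0)$, apply Lemma~\ref{lem:uniform} to the function $m\mapsto G(m+1)+1$, and enlarge the resulting $z\in M_+$ so that $[z]_0\geq[h]_1$. Theorem~\ref{thm:small} gives $\sigma\in W_0$ with $d_\sigma(z)<\theta_k$. Then
\[
 \sigma(u_0)<\theta_k,\qquad
 \sigma(u_{G(m+1)})\leq\theta_k+n\sigma(u_m)\quad(m\in\N).
\]
For $1\leq j\leq k$, let $t_j$ be the least $t$ with $\sigma(u_t)\geq\theta_j$. Then $1\leq t_k\leq\dots\leq t_1$, and taking $m=t_j-1$ gives the required plateau at $t_j$.

Assume $(P_i)$ with $i<k$, and fix $G$. For $t\in\N$, let $X_t$ be the set of $\rho\in\overline{W_i}$ such that $\rho(u_t)\geq\theta_{i+1}$ and $\rho$ has $G$-plateaus of levels $k,\dots,i+2$ at some $t_k\leq\dots\leq t_{i+2}\leq t$. There are only finitely many choices of these integers, so $X_t$ is compact.

If some element of some $X_t$ has norm at most $(n+1)\theta_{i+1}$, then it lies in $W_{i+1}$ and is the element required by $(P_{i+1})$. Suppose that there is none. By compactness, for each $t$ there is $H(t)\geq G(t)$ such that
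\[
 \rho(u_{H(t)})>(n+1)\theta_{i+1}\qquad(\rho\in X_t).
\]
Apply $(P_i)$ to $H$. The resulting $\rho$ belongs to $X_{t_{i+1}}$, and its $H$-plateau at $t_{i+1}$ contradicts the last inequality. This completes the induction, and $(P_k)$ gives $W_k\neq\varnothing$.

Finally, put $\delta=1/(2(n+1)^2)$. We show by induction that $\rho/\|\rho\|\in\Lambda^i_\delta$ for $\rho\in W_i$. This is clear for $i=0$. Any $\rho\in W_{i+1}$ is the limit of a net $(\rho_\alpha)$ in $W_i$ whose norms converge to some $s\in[\theta_i,(n+1)\theta_i]$. Then
\[
 \frac{\rho_\alpha}{\|\rho_\alpha\|}\longrightarrow\frac{\|\rho\|}{s}\cdot\frac{\rho}{\|\rho\|},
 \qquad \delta\leq\frac{\|\rho\|}{s}\leq\frac12.
\]
Hence $\rho/\|\rho\|\in\Lambda_\delta^{i+1}$, and every $\Lambda_\delta^k$ is nonempty.
\end{proof}

\section{Algebras with coarse comparison}\label{sec:coarse}

We recall three comparison properties.

The semigroup $\Cu(A)$ has \emph{$m$-comparison} if $x\leq y_0+\dots+y_m$ whenever for each $j$ there is $k$ with $(k+1)x\leq ky_j$. This holds with $m=0$ if $A$ is $\mathcal Z$-stable \cite{RordamZ}, and it holds if $A$ has nuclear dimension $m$ \cite[Theorem~1]{RobertN}.

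A unital algebra $D$ has \emph{finite radius of comparison} if there is an integer $r\geq1$ such that $x\leq y$ in $\Cu(D)$ whenever $d_\tau(x)+rd_\tau(1_D)\leq d_\tau(y)$ for all $\tau\in\QT_2(D)$ \cite{BRTTW}.

An \emph{admissible triple} $(T,(p_n),\kappa)$ for $A$, in the sense of \cite[Definition~4.1]{LM}, consists of the following data:
\begin{itemize}
\item an increasing approximate identity of projections $p_n$, with $p_0=0$ and $q_n=p_n-p_{n-1}\neq0$;
\item a nonempty compact convex set $T$ of densely finite quasitraces in $\QT_2(A)$, on which $\tau(p_1)=1$ and each function $\tau\mapsto\tau(p_n)$ is continuous;
\item a number $\kappa\geq0$ such that $q_n\precsim c$ whenever $c\in M_\infty(A)_+$ and $\tau(q_n)+\kappa<d_\tau(c)$ on $T$.
\end{itemize}
If a projection $e$ satisfies $e\precsim c$, then $[c]=[e]+[c']$ for some $c'\in M_\infty(A)_+$; see \cite[Lemmas~2.5 and~4.3]{LM}. Splitting off one summand at a time, we find that
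\begin{equation}\label{eq:packing}
 \tau(q)+\kappa<d_\tau(c)\quad(\tau\in T)\quad\Longrightarrow\quad q\precsim c
\end{equation}
whenever $q$ is a finite direct sum of projections $q_j$, with repetitions allowed.

\begin{proposition}\label{prop:coarse}
A nonzero $\sigma$-unital $C^*$-algebra $A$ has coarse comparison in each of the following cases:
\begin{enumerate}
\item $\Cu(A)$ has $m$-comparison for some $m$, for example if $A$ is $\mathcal Z$-stable or has finite nuclear dimension;
\item $A$ is a full hereditary subalgebra of $D\otimes\K$, where $D$ is unital with finite radius of comparison;
\item $A$ has an admissible triple.
\end{enumerate}
\end{proposition}

\begin{proof}
In cases (i) and (ii), let $h_0$ be any strictly positive element. In case (iii), let $h_0=\sum_n2^{-n}q_n$. Put $x=[(h_0-t)_+]$ and suppose that $d_\tau(x)\leq d_\tau(c)$ for all $\tau\in\QT_2(A)$.

(i) Let $x'\ll x$. By \cite[Proposition~2.2.6]{RobertF}, there are positive integers $k,l$ with $l/k>\frac12$ and $lx'\leq k[c]$. Hence $(k+1)x'\leq k(2[c])$, so $x'\leq2(m+1)[c]$. Taking the supremum over $x'$ gives $x\leq2(m+1)[c]$.

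(ii) We have $\Cu(A)=\Cu(D)$ and $x\leq[c]+r[1_D]$. Since $[1_D]$ is compact and $h_0$ is full, $[1_D]\leq k[h_0]_k$ for some $k\geq1$. Take $L=rk$.

(iii) Here $x=[p_n]$ for some $n$, and $[p_1]=[h_0]_2$. For any integer $L>\max\{\kappa,1\}$, \eqref{eq:packing} gives $x\leq[c]+L[p_1]$.
\end{proof}

\section{$C^*$-algebras without dense maximal ideals}\label{sec:without}

The applications in this section use only Theorem~\ref{thm:small}. The full strength of Theorem~\ref{thm:necessary} is used in Section~\ref{sec:iff}.

\begin{corollary}\label{cor:closed}
Let $A$ be $\sigma$-unital with coarse comparison. Suppose that there are $z\in\Ped(A)_+$ and $\varepsilon>0$ with $d_\sigma(z)\geq\varepsilon$ for all $\sigma\in\partial_eQ_1(A)$. Then every maximal ideal of $A$ is closed. In particular, this holds if $\partial_eQ_1(A)$ is finite, and it holds if $A$ is stable.
\end{corollary}

\begin{proof}
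A dense maximal ideal would contain $z$, contrary to Theorem~\ref{thm:small}. Let $h$ be strictly positive. If $\partial_eQ_1(A)$ is finite, take $z=(h-t)_+$ with $t$ small. If $A$ is stable, then $2[h]\leq[h]$, so $Q_1(A)$ is empty.
\end{proof}

\begin{corollary}[{\cite[Theorem~4.8]{LM}}]\label{cor:LM}
Suppose that $A$ has an admissible triple whose face $F=\{\tau\in T:\sup_n\tau(p_n)<\infty\}$ is closed. Then $A$ has no dense maximal ideal.
\end{corollary}

\begin{proof}
By \cite[Lemma~4.2]{LM}, there is $R\geq0$ with $\sup_n\tau(p_n)\leq R$ on $F$. Fix an integer $k\geq2R+1+\kappa$. For given $n$, the open sets
\[
 \{\tau\in T:2\tau(p_n)<\tau(p_j)+2R+1\}
\]
increase with $j$ and cover $T$, so one of them equals $T$. For this $j$, \eqref{eq:packing} gives $2[p_n]\leq[p_j]+k[p_1]$. Hence every $\sigma\in Q_1(A)$ satisfies $2\sigma(p_n)\leq1+k\sigma(p_1)$. Letting $n\to\infty$ gives $\sigma(p_1)\geq1/k$. Now apply Proposition~\ref{prop:coarse}(iii) and Corollary~\ref{cor:closed} with $z=p_1$.
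\end{proof}

\section{Existence of dense maximal ideals}\label{sec:existence}

In this section $A$ is separable and $h\in A$ is strictly positive. Call a trace \emph{factorial} if it is a strictly positive multiple of an extreme tracial state, and write $\|x\|_\rho=\rho(x^*x)^{1/2}$.

The first lemma takes the place of a comparison hypothesis. Its patching step is an elementary version, for countable base spaces, of Ozawa's approximation theorem for $W^*$-bundles \cite[Theorem~11]{Ozawa}.

\begin{lemma}\label{lem:patch}
Let $K$ be a countable weak$^*$ compact set of factorial traces on $A$. Let $c,y\in A_+$ and $n\geq1$ satisfy $d_\rho(c)\leq nd_\rho(y)$ for all $\rho\in K$. For every $\varepsilon>0$ there are $w_j,v_j\in A$ with
\[
 \Bigl\|c-\sum_{j=1}^nw_jyv_jc\Bigr\|_\rho<\varepsilon\qquad(\rho\in K).
\]
\end{lemma}

\begin{proof}
The set $K$ is norm bounded, and the continuous function $\rho\mapsto\rho(h)$ is bounded above and away from zero on $K$. Replacing each $\rho$ by $\rho/\rho(h)$, we may assume that no two distinct elements of $K$ are proportional. Their GNS representations $\pi_\rho$ are then pairwise disjoint, and each $\mathcal M_\rho=\pi_\rho(A)''$ is a finite factor.

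Fix $\rho$, and let $p,q\in\mathcal M_\rho$ be the support projections of $c$ and $y$. Since $\rho(p)\leq n\rho(q)$, there are partial isometries $s_1,\dots,s_n\in\mathcal M_\rho$ with $\sum_js_j^*qs_j=p$. Thus
\[
 \sum_js_j^*y(y+\eta)^{-1}s_jc\longrightarrow c\qquad(\eta\downarrow0)
\]
in $\|\cdot\|_\rho$. By Kaplansky's density theorem, the desired inequality can be achieved at $\rho$. By weak$^*$ continuity, the same elements work on a neighbourhood of $\rho$.

The space $K$ is compact and zero-dimensional. We therefore obtain locally constant maps $W_j,V_j\colon K\to A$, bounded by some $R$, such that
\begin{equation}\label{eq:local}
 \max_{\rho\in K}\Bigl\|c-\sum_jW_j(\rho)yV_j(\rho)c\Bigr\|_\rho<\varepsilon.
\end{equation}

Let $W$ be any one of these maps. For a finite set $K_0\subseteq K$, disjointness gives $(\bigoplus_{K_0}\pi_\rho)(A)''=\bigoplus_{K_0}\mathcal M_\rho$. Since $K$ is countable, Kaplansky's theorem provides $x_l\in A$ with $\|x_l\|\leq R$ such that the continuous functions
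\[
 \Phi_l(\rho)=\|x_l-W(\rho)\|_\rho^2
\]
tend to zero pointwise on $K$. They are uniformly bounded, so they tend to zero weakly in $C(K)$. By Mazur's theorem, some convex combination $\sum_l\lambda_l\Phi_l$ is uniformly as small as we wish. By convexity of $\|\cdot\|_\rho^2$, the element $x=\sum_l\lambda_lx_l$ satisfies
\[
 \|x\|\leq R,\qquad \|x-W(\rho)\|_\rho^2\leq\sum_l\lambda_l\Phi_l(\rho)\quad(\rho\in K).
\]
Substituting sufficiently good approximants for all the $W_j$ and $V_j$ in \eqref{eq:local} proves the lemma.
\end{proof}

Assume now that $E^N_\delta\neq\varnothing$ for all $N$. For $N\geq1$, let $\mathcal T_N$ be the tree of sequences of positive integers of length at most $N$. Its root is $\varnothing$, and the children of $s$ are denoted $si$, $i\geq1$. Start from an element of $E_\delta^N$ and unfold Definition~\ref{def:loss}, rescaling at each step. This gives factorial traces $\rho_s=\rho_s^N$, for $s\in\mathcal T_N$, such that
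\begin{equation}\label{eq:tree}
 \|\rho_\varnothing\|=1,\qquad
 2\|\rho_s\|\leq\|\rho_{si}\|\leq\delta^{-1}\|\rho_s\|,\qquad
 \lim_i\rho_{si}=\rho_s\quad\text{(weak$^*$)}.
\end{equation}

Fix a metric for the weak$^*$ topology on the ball of radius $\delta^{-N}$. Passing to subsequences, we may arrange that the distance from $\rho_{si}$ to $\rho_s$ is at most $2^{-\omega(si)}$, where $\omega$ denotes the sum of the entries. Then $\rho_t$ is within $2^{1-i}$ of $\rho_s$ whenever $t$ extends $si$. By induction on the height, $\{\rho_s:s\in\mathcal S\}$ is compact for every \emph{subtree} $\mathcal S\subseteq\mathcal T_N$, that is, for every subset closed under taking initial segments.

Call a subtree $\mathcal S$ \emph{large} if it contains the root and all but finitely many children of each of its nodes. Large subtrees are closed under finite intersections, and each contains a node of length $N$.

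\begin{definition}
Let $I$ be the set of $x\in A$ for which there are a constant $C$ and large subtrees $\mathcal S_N\subseteq\mathcal T_N$ such that
\[
 d_{\rho^N_s}(|x|)\leq C\qquad(N\geq1,\ s\in\mathcal S_N).
\]
\end{definition}

The set $I$ is an ideal, and it is closed under roots of positive elements. It contains no strictly positive element, because $\|\rho_s^N\|\geq2^N$ at nodes of length $N$.

The ideal $I$ is also dense. Indeed, put $u_m=f_m(h)$. By \eqref{eq:tree}, the inequality $\rho_s(u_{m+1})<2$ holds on a large subtree of each $\mathcal T_N$. Since $d_\rho(u_m)\leq\rho(u_{m+1})$, the approximate identity $(u_m)$ lies in $I$.

\begin{lemma}\label{lem:remainder}
Let $n\geq4/\delta$ be an integer. For every $b\in A_+$ there is $e\in I_+$ such that
\[
 [b]_m\leq n[h]_m+[e]_{m+1}\qquad(m\in\N).
\]
\end{lemma}

\begin{proof}
Put $b_m=f_m(b)$ and $y_m=(h-2^{-m})_+$. For every bounded trace $\rho$ we have $d_\rho(b_m)\leq\rho(b_{m+1})$, and $d_\rho(y_m)\geq\rho(u_{m-1})$ when $m\geq1$.

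Fix $N$. For each $s\in\mathcal T_N$, choose an integer $m(s)\geq N$ with $\rho_s(u_{m(s)-1})>\frac12\|\rho_s\|$. Consider the following condition on a node $t$: for every initial segment $s$ of $t$, including $t$ itself,
\begin{equation}\label{eq:inherit}
 \rho_t(u_{m(s)-1})>\tfrac12\|\rho_s\|,\qquad
 \rho_t(b_{m(s)+1})<2\|\rho_s\|.
\end{equation}
These inequalities are automatic for $s=t$. If they hold at $t$, then by \eqref{eq:tree} they hold at all but finitely many children of $t$. So the condition holds on a large subtree $\mathcal S_N$. Put $m_N=m(\varnothing)$.

We claim that
\begin{equation}\label{eq:rank}
 d_{\rho_t}(b_m)\leq nd_{\rho_t}(y_m)\qquad(t\in\mathcal S_N,\ m\geq m_N).
\end{equation}
Let $s$ be the longest initial segment of $t$ with $m(s)\leq m$. By \eqref{eq:inherit}, $d_{\rho_t}(y_m)>\frac12\|\rho_s\|$. If $s=t$, the claim follows from $d_{\rho_t}(b_m)\leq\|\rho_t\|$. Otherwise, let $s'$ be the next initial segment of $t$. Then $m<m(s')$, and
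\[
 d_{\rho_t}(b_m)\leq\rho_t(b_{m(s')+1})<2\|\rho_{s'}\|
 \leq\frac2\delta\|\rho_s\|\leq\frac4\delta d_{\rho_t}(y_m).
\]
This proves \eqref{eq:rank}.

Now let $N$ vary, and put
\[
 K_m=\{\rho_t^N:m_N\leq m,\ t\in\mathcal S_N\}.
\]
Since $m_N\geq N$, only finitely many trees contribute, so $K_m$ is countable and compact. By \eqref{eq:rank} and Lemma~\ref{lem:patch}, there is an element
\[
 r_m=b_m-\sum_{j=1}^nw_jy_mv_jb_m
 \qquad\text{with}\qquad\|r_m\|_\rho^2\leq2^{-m-7}\quad(\rho\in K_m).
\]
If $K_m$ is empty, take $r_m=b_m$. Put $e_m=f_2(|r_m|)$. This positive contraction belongs to $\overline{b_mAb_m}$, because $r_m^*r_m$ does. Chebyshev's inequality gives
\[
 d_\rho(e_m)\leq64\|r_m\|_\rho^2\leq2^{-m-1}\qquad(\rho\in K_m).
\]

Let $e=\sum_{m\geq0}2^{-m}e_m$. By Lemma~\ref{lem:rules},
\[
 [b]_m\leq[b_m]_1\leq n[y_m]+[r_m]_2\leq n[h]_m+[e_m]_1\leq n[h]_m+[e]_{m+1}.
\]

It remains to show that $e\in I$. Let $\rho=\rho_t^N$ with $t\in\mathcal S_N$. The terms $e_m$ with $m<m_N$ all lie in the hereditary subalgebra generated by $b_{m_N}$. For $m\geq m_N$ we have $\rho\in K_m$. Countable subadditivity of $\rho$ on support projections, together with \eqref{eq:inherit} for $s=\varnothing$, gives
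\[
 d_\rho(e)\leq d_\rho(b_{m_N})+\sum_{m\geq m_N}2^{-m-1}<2+1.
\]
The bound is independent of $N$, so $e\in I$.
\end{proof}

\begin{theorem}\label{thm:sufficient}
Every separable $C^*$-algebra with extremal iterated mass loss has a dense maximal ideal.
\end{theorem}

\begin{proof}
Let $I$ and $n$ be as above, and put $g=h^{1/(2n+2)}$. Then $g$ is strictly positive, so $g\notin I$. Given $b\in A_+$, take $e\in I_+$ from Lemma~\ref{lem:remainder}. Theorem~\ref{thm:factor}, applied to the $n+1$ elements $h,\dots,h,e$, gives
\[
 b\in\Id(g)+\Id\bigl(e^{1/(2n+2)}\bigr)\subseteq\Id(g)+I.
\]
Hence $A=I+\Id(g)$.

By Zorn's lemma, there is an ideal $M$ that is maximal among the ideals containing $I$ and omitting $g$. Any strictly larger ideal contains both $I$ and $g$, and so equals $A$. Thus $M$ is a maximal ideal. It is dense because $I$ is.
\end{proof}

\begin{corollary}\label{cor:examples}
The following $C^*$-algebras have dense maximal ideals:
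\begin{enumerate}
\item the augmentation ideal of $C^*(\mathbb F_d)$, for $2\leq d\leq\infty$;
\item a separable continuous-trace AF algebra with countable spectrum, all of whose irreducible representations are finite dimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $A$ be the augmentation ideal, so that $C^*(\mathbb F_d)=A+\mathbb C1$. Restriction is an affine homeomorphism from $T(C^*(\mathbb F_d))$ onto the set of traces of norm at most one on $A$. Its extreme points correspond to $\partial_eT(A)\cup\{0\}$. Orovitz, Slutsky and Vigdorovich proved that the extreme points of $T(C^*(\mathbb F_d))$ are dense \cite[Corollary~1.2]{OSV}. Hence $\partial_eT(A)$ is nonempty, and $\frac12\sigma$ lies in its closure for every $\sigma\in\partial_eT(A)$. Thus $E^k_{1/2}=\partial_eT(A)$ for all $k$, and Theorem~\ref{thm:sufficient} applies.

(ii) For a sequence $x=(x_i)_{i\geq1}$ of zeros and ones, let $|x|$ be its number of ones. The space $\Omega_N=\{x:|x|\leq N\}$ is countable and compact. Let $P_n(x)$ be the projection onto the first $2^{x_1+\dots+x_n}$ basis vectors of $\ell^2$, and put
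\[
 A_N=\overline{\bigcup_nP_nC(\Omega_N,\K)P_n},\qquad A=\bigoplus_{N\geq1}A_N.
\]
Each $A_N$ is a full hereditary subalgebra of $C(\Omega_N,\K)$. So $A$ is a continuous-trace AF algebra with countable spectrum.

The fibre of $A_N$ at $x$ is $M_{2^{|x|}}$, and $\sigma_x=2^{-|x|}\Tr\circ\operatorname{ev}_x$ is an extreme tracial state. Suppose that $|x|<N$, and let $x^{(i)}$ be obtained from $x$ by putting an additional one in a large position $i$. Then $\sigma_{x^{(i)}}\to\frac12\sigma_x$ on each $P_nC(\Omega_N,\K)P_n$, and hence weak$^*$. By induction, $\sigma_x\in E_{1/2}^{N-|x|}$. Since $N$ is arbitrary, Theorem~\ref{thm:sufficient} applies to $A$.
\end{proof}

\section{A characterization for closed extreme boundaries}\label{sec:iff}

\begin{theorem}\label{thm:iff}
Let $A$ be separable and exact, with coarse comparison. Suppose that every nonzero weak$^*$ limit of extreme tracial states is a multiple of an extreme tracial state. The following are equivalent:
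\begin{enumerate}
\item $A$ has a maximal ideal that is not closed;
\item $A$ has iterated mass loss;
\item $A$ has extremal iterated mass loss.
\end{enumerate}
\end{theorem}

\begin{proof}
Exactness gives $Q_1(A)=T(A)$. The hypothesis on limits gives $D_\delta Y\subseteq\partial_eT(A)$ whenever $Y\subseteq\partial_eT(A)$. By induction $\Lambda^k_\delta=E^k_\delta$, so (ii) and (iii) are equivalent. Theorems~\ref{thm:necessary} and~\ref{thm:sufficient} complete the proof.
\end{proof}

Now let $A$ be simple and separable, and fix a nonzero $e\in\Ped(A)_+$. Let $T$ be the set of densely finite lower semicontinuous traces with $\tau(e)=1$, with the topology of pointwise convergence on $\Ped(A)$. Put $X=\partial_eT$ and $S(\tau)=\|\tau\|$. When $e=p_1$, this is the scale function of \cite{LM}.

For $C\geq2$, let $X_C^0=\{\tau\in X:S(\tau)<\infty\}$. Let $X_C^{k+1}$ consist of those $\tau\in X_C^0$ for which there is a sequence $(\tau_i)$ in $X_C^k$ with
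\[
 \tau_i\to\tau\qquad\text{and}\qquad
 2S(\tau)\leq\lim_iS(\tau_i)\leq C\,S(\tau).
\]
Changing $e$ rescales the traces by a continuous positive function. This affects neither the topology of $X$ nor the sets $X_C^k$.

\begin{corollary}\label{cor:simple}
Let $A$ be simple, separable and exact, with coarse comparison, and suppose that $X$ is closed in $T$. Then $A$ has a maximal ideal if and only if there is $C$ such that $X_C^k\neq\varnothing$ for all $k$.
\end{corollary}

\begin{proof}
Every maximal ideal of $A$ is dense, and every nonzero trace is faithful. The set $F=\{S<\infty\}$ is a face of $T$ and a base of the cone of bounded traces. Hence $\tau\mapsto\tau/S(\tau)$ is a bijection from $X_C^0$ onto $\partial_eT(A)$.

Suppose that extreme tracial states $\sigma_i$ converge to $\rho\neq0$. Then $\tau_i=\sigma_i/\sigma_i(e)$ converges in $T$ to $\tau=\rho/\rho(e)$, and
\[
 S(\tau_i)=1/\sigma_i(e)\longrightarrow S(\tau)/\|\rho\|.
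\]
Since $X$ is closed, $\tau\in X_C^0$. So the hypothesis of Theorem~\ref{thm:iff} holds.

Conversely, if $\tau_i\to\tau$ in $T$ and $S(\tau_i)\to s<\infty$, then $\tau_i/S(\tau_i)\to\tau/s$ weak$^*$. By induction, the bijection above maps $X_C^k$ onto $E^k_{1/C}$. Now apply Theorem~\ref{thm:iff}.
\end{proof}

\begin{example}\label{ex:AF}
We vary the construction of \cite[Section~7]{LM}. Let $X$ be the Cantor set of sequences of zeros and ones. Let $D$ be the unital simple AF algebra whose $K_0$-group consists of the locally constant rational functions on $X$, with the strict order and order unit $1$. Then $T(D)=\operatorname{Prob}(X)$.

Given a strictly increasing $\varphi\colon\N\to\N$ with $\varphi(0)=1$, choose increasing projections $p_n\in D\otimes\K$ whose classes are the functions
\[
 x\longmapsto\varphi(x_1+\dots+x_{n-1})+1-2^{1-n}.
\]
This is possible because successive differences are strictly positive. The algebra
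\[
 A_\varphi=\overline{\bigcup_np_n(D\otimes\K)p_n}
\]
is simple and AF. Its scale is $S(x)=\varphi(|x|)+1$ if $|x|<\infty$, and $S(x)=\infty$ otherwise. For every $\varphi$, the face $F$ is dense and not closed: it contains the dense set of measures supported on finitely many points with $|x|<\infty$, and it is not all of $T$.

For $\varphi(N)=2^N$, adding two distant ones to $x$ multiplies $S(x)$ by a factor in $[2,4]$. Thus $X_4^k=X_4^0$ for all $k$, and $A_\varphi$ has a maximal ideal. This is \cite[Theorem~7.8]{LM}.

For $\varphi(N)=2^{N^2}$, the inequality $|x|<|y|<\infty$ implies $S(y)/S(x)\geq4^{|x|}$. So if $x\in X_C^{k+1}$, then $4^{|x|}\leq C$ and some $y\in X_C^k$ has $|y|>|x|$. Iterating, we see that $X_C^k$ is empty for $k>1+\log_4C$. Hence this $A_\varphi$ has no maximal ideal, although it has the same simplex $T$ and the same bounded extreme traces as the previous one.
\end{example}

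We write $X^{(k)}$ for the $k$th Cantor--Bendixson derivative of $X$.

\begin{corollary}\label{cor:CB}
Let $D$ be unital, simple, separable, exact and $\mathcal Z$-stable, and suppose that $X=\partial_eT(D)$ is nonempty and compact. Some hereditary subalgebra of $D\otimes\K$ has a maximal ideal if and only if $X^{(k)}\neq\varnothing$ for all $k\in\N$.
\end{corollary}

\begin{proof}
A nonzero hereditary subalgebra $A=\overline{a(D\otimes\K)a}$ has the same Cuntz semigroup and the same cone of densely finite traces as $D$. So Corollary~\ref{cor:simple} applies, with $S(\tau)=d_\tau(a)$ on $X$. In the definition of $X_C^{k+1}$ we have $\tau_i\neq\tau$ for large $i$. Hence $X_C^k\subseteq X^{(k)}$, which proves necessity.

Conversely, choose $x_\infty\in\bigcap_kX^{(k)}$ and distinct points $x_N\in X^{(N)}\setminus\{x_\infty\}$ converging to $x_\infty$. These points have pairwise disjoint neighbourhoods. Any neighbourhood of a point $x\in X^{(N)}$ contains a countable compact set $K$ with $K^{(N)}=\{x\}$; this follows by induction on $N$, using disjoint shrinking balls about a sequence in $X^{(N-1)}$ converging to $x$. We obtain pairwise disjoint countable compact sets $K_N$ with $K_N^{(N)}=\{x_N\}$. Define
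\[
 S=2^{2N-j}\ \text{ on }K_N^{(j)}\setminus K_N^{(j+1)}\quad(0\leq j\leq N),
 \qquad S=\infty\ \text{ elsewhere on }X.
\]
Each sublevel set of $S$ is a finite union of sets $K_N^{(j)}$, so $S$ is lower semicontinuous. By integration it extends to a lower semicontinuous affine function from the Bauer simplex $T(D)$ to $(0,\infty]$. Every such function has the form $\tau\mapsto d_\tau(a)$ with $a\in(D\otimes\K)_+$; see \cite{BPT} and \cite[Section~6]{ERS}.

For $j\geq1$, each point of $K_N^{(j)}\setminus K_N^{(j+1)}$ is a limit of points of $K_N^{(j-1)}\setminus K_N^{(j)}$, at which $S$ is twice as large. Hence $x_N\in X_2^N$ for all $N$. By Corollary~\ref{cor:simple}, the algebra $\overline{a(D\otimes\K)a}$ has a maximal ideal.
\end{proof}

\begin{remark}
Theorems~\ref{thm:necessary} and~\ref{thm:sufficient} hold with no assumption on the extreme boundary. We have not shown that their conditions agree when limits of extreme traces fail to be extremal, so Question~\ref{q:main} is not settled in that generality. We also do not know whether coarse comparison can be dropped from Theorem~\ref{thm:necessary}, even for stable algebras.
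\end{remark}

\end{document}
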